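# Atomic Tunneling onto an Anharmonic Solid: Overlap Catastrophe and Localization from Momentum Conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom that tunnels between a tip and a surface changes the net force on the surface. In a harmonic solid this is known to cause an overlap catastrophe and, at strong coupling, to stop the tunneling. We prove both effects without the harmonic approximation, for solids that may be strongly anharmonic, anisotropic and disordered. Any nonzero force makes the overlap decay at least as a power of the sample size, with an explicit lower bound on the exponent. When this bound exceeds one, a weakly tunneling atom is localized at zero temperature, and its mean position jumps as a function of bias. A solvable example shows that our threshold force is within a factor of eight of the best possible general threshold.

&nbsp;

A scanning tunneling microscope can pass a single atom back and forth between its tip and a surface [1]. Louis and Sethna [2] noticed that an atom making this trip by tunneling is unusually sensitive to phonons. A defect in the bulk exerts no net force on its host, but an atom in the junction changes the net force on the substrate by an amount $F$. For a harmonic, isotropic half-space of density $\rho$ and transverse sound speed $c_t$, they found ohmic dissipation with coupling $\alpha\propto F^2/\hbar\rho c_t^3$. The two relaxed states of a substrate of size $L$ then have overlap $L^{-\alpha}$, a phonon version of Anderson's catastrophe [3], and for $\alpha>1$ the atom is localized [4].

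Do these conclusions survive when the phonons interact? The proofs of localization known to us integrate out a Gaussian bath to obtain a long-range Ising model [5]. An anharmonic bath reduces to a Gaussian one when it consists of many independent, weakly coupled modes [6]. Here, however, a finite force acts on a few atoms that are strongly coupled to their neighbors. Phonon interactions have been included perturbatively in the study of dephasing [7], and power-law overlap bounds have been proved for free fermions [8]. We know of no proof of either effect for interacting phonons.

In this letter we derive both from momentum conservation and a finite signal speed. The force must pass through every shell surrounding the junction. Distant shells therefore record where the atom is, and they cannot update that record quickly. This resembles Buchholz's use of Gauss's law in electrodynamics [9]. The new steps turn this picture into a power law with an explicit exponent, and then control the tunneling to all orders.

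We set $\hbar=1$, write $\sigma=\sigma_z$ for the position of the atom, and take

$$
H=\frac{\Delta}{2}\sigma_x+\frac{\epsilon}{2}\sigma+H_d+\sum_x\frac{p_x^2}{2m_x}+V(u)-\Big(F_0+\frac F2\sigma\Big)q-E_0 . \tag{1}
$$

The $u_x$ are the displacement coordinates of the substrate, $F>0$, $F_0$ is a static load, and $E_0$ makes the ground-state energy zero. The optional term $H_d$ describes any further environment, such as the phonons of the tip. It commutes with $\sigma$, does not act on the substrate, and is bounded below with discrete spectrum.

Group the substrate into finite layers $j=0,1,2,\dots$ around the junction. Their masses grow at most as a power of $j$, and the layers $j\ge L$ are clamped. The contact coordinate $q$ is any smooth function of layer 0, with bounded gradient, that increases by $\lambda$ when that layer is shifted by $\lambda$ along the force. The simplest choice is the displacement of one surface atom.

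The potential is a sum of real terms $V_b$. Each involves one layer or two adjacent layers, and is unchanged by a rigid translation of its atoms. We assume

$$
V_b(u)=\tfrac12\,u\cdot D^bu+\int e^{ik\cdot u}\,d\mu_b(k),
$$

where $\mu_b$ is a finite complex measure with finite second moment, and $\sum_bD^b$ is positive definite for the clamped solid. This allows any smooth many-body potential, including one with several wells, that is continued harmonically at large relative displacements. The anharmonic part need not be small.

Two constants of the solid will enter the exponent. Let $\Phi_{xy}=\sum_b(|D^b_{xy}|+\int|k_xk_y|\,d|\mu_b|)$. Collect the terms joining layers $j$ and $j+1$, and differentiate their sum with respect to a rigid shift of layer $j$ along the force. Call the first derivative $f_j$, and let $\kappa_j$ be the supremum of the second derivative over all configurations. We require

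$$
\sum_y\Phi_{xy}\le m_x\omega_*^2,\qquad \limsup_{j\to\infty}\kappa_j/j^2\le K, \tag{2}
$$

with $K>0$. The first condition bounds the vibration frequencies. The second says that the body is at most three-dimensional. Define

$$
g=\frac{F^2}{4eK\omega_*},\qquad
\alpha_*=\sup_{n\ge1}\frac{(n-\frac12)\,g}{g+B_n},\qquad
B_n=\frac{27}{4}\sum_{k=1}^n\frac{n+1-k}{k}. \tag{3}
$$

Taking $n=2$ gives $\alpha_*\ge g/12$ for $g\le1$. Taking $n=5$ gives $\alpha_*>1$ for $g\ge17$. For large $g$, $\alpha_*$ is at least of order $g/\ln g$.

Let $\Pi_E$ project on $H\le E$, and write $O(t)=e^{iHt}Oe^{-iHt}$. Our results are the following.

**(I) Overlap catastrophe.** *Let $\Delta=0$, and let $\Pi^\pm_E$ project on the states of the environment within energy $E$ of its ground state for $\sigma=\pm1$. For every $0<a<\alpha_*$ there is a constant $C$, independent of $E$ and $L$, such that*

$$
\|\Pi_E^+\Pi_E^-\|\le C\,(E/\omega_*+1/L)^a . \tag{4}
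$$

*In particular, the two ground states have overlap at most $CL^{-a}$.*

**(II) Localization.** *Let $1<a<\alpha_*$ and $\delta>0$. There are $\Delta_*>0$ and $L_*$ such that, for $0\le\Delta\le\Delta_*$, $L\ge L_*$, and all $\epsilon$, $H_d$ and $t$,*

$$
\big\|[\sigma(t)-\sigma]\,\Pi_{\omega_*/L}\big\|\le\delta+\omega_*|t|\,L^{-a}. \tag{5}
$$

*Moreover, for any given $\Delta$, $\delta>0$ and $a>1$, Eq. (5) holds at large $L$ once $F$ is large enough.*

We begin by constructing the record kept by a distant shell. Fix $g_1<g$, a speed $v>e\omega_*/2$, and an integer $M\ge2$. For a time $T$, let $R=\lceil vT\rceil$. Take weights $w_j\propto j^{-2}$ on $R\le j<MR$, with sum one, and put

$$
A_T=\frac2F\Big(\sum_jw_jf_j-F_0\Big).
$$

Shift each layer $j$ along the force by $\lambda\sum_{i\ge j}w_i$, as in the variational proof of Bloch's theorem on currents [10]. This is allowed if $MR\le L$. Since the shifted state has nonnegative energy, Taylor's theorem gives

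$$
0\le\langle H\rangle+\tfrac12\lambda F\langle A_T-\sigma\rangle+\tfrac12\lambda^2\kappa,
\qquad
\kappa=\sum_jw_j^2\kappa_j\le\frac{(K+o(1))R}{1-1/M}.
$$

Minimizing over $\lambda$ gives $\langle A_T-\sigma\rangle^2\le8\kappa\langle H\rangle/F^2$. Choose $M$ large and $v$ close to $e\omega_*/2$. There are then constants $t_0$ and $c$ such that, for $t_0\le T\le cL$,

$$
|\langle A_T-\sigma\rangle|\le\sqrt{T\langle H\rangle/g_1}\quad\text{in every state.} \tag{6}
$$

Next we need a Lieb–Robinson bound [11,12]. Let $Y$ be $\sigma$ or $\sigma_x$, and let $c_j(t)$ be the largest value of $\|[u_x(t),Y]\|$ in the layers $\ge j$. The inequality $\|[e^{iB},Y]\|\le\|[B,Y]\|$ for Hermitian $B$ gives

$$
\|[\partial_xV(t),Y]\|\le\sum_y\Phi_{xy}\|[u_y(t),Y]\|.
$$

The coupling to $q$ adds a bounded force, of order $F+|F_0|$, in layer 0 only. Integrating Newton's equations twice, we find for $t\ge0$

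$$
c_0(t)\le\int_0^t(t-t')\big[\omega_*^2c_0(t')+CF\big]dt',\qquad
c_{j+1}(t)\le\omega_*^2\int_0^t(t-t')\,c_{j}(t')\,dt' ,
$$

and likewise for $t<0$. Iteration gives $c_j(t)\le CF\omega_*^{-2}\sum_{r>j}(\omega_*t)^{2r}/(2r)!$. For $|t|\le T$ and $j\ge vT$, each term of the sum is at most $(e\omega_*/2v)^{2r}$. Since $\|[f_j(t),Y]\|$ is at most $c_j(t)$ times a polynomial in $j$, enlarging $t_0$ gives

$$
\|[A_T(t),Y]\|\le e^{-\sqrt{T/t_0}}\qquad(|t|\le T). \tag{7}
$$

Equations (6) and (7) are the only estimates on the solid that we shall use. From here until the end of the proofs, the unit of time is $t_0$.

The central step converts these estimates into a power law. Fix $0<a<\alpha_*$. Choose $n$ and $g_2<g_1<g$ with $a<(n-\frac12)g_2/(g_2+B_n)$, and set

$$
b=\tfrac49B_n,\qquad
\mathcal E=\frac{2a}{2n-1-2a},\qquad
r=\sqrt{B_n\mathcal E/g_2}<1,\qquad
\delta_0=\frac{1-r}{3}.
$$

The operator $G_s=(1+sH)^{-n}$ selects energies below about $1/s$.

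**Lemma.** *Let $H\ge0$ have discrete spectrum, and let $Y$ be Hermitian with $\|Y\|\le y$. Suppose that for each $s\in[s_0,s_1]$ there is a Hermitian $W$, bounded relative to $H^{1/2}$, such that*

$$
|\langle W\rangle-1|\le\delta_0+\sqrt{bs\langle H\rangle/g_2}\quad\text{in every state}, \tag{8}
$$

$$
\|G_s\{W(t),Y\}G_s\|\le y\,(s_0/s)^a\quad\text{for }|t|\le bs. \tag{9}
$$

*Then $N(s)=\|G_sYG_s\|\le(1-r)^{-1}y\,(s_0/s)^a$ for all $0<s\le s_1$.*

To prove this, let $s$ maximize $s^aN(s)$ on $[0,s_1]$. It suffices to prove the bound at this $s$, and we may assume $s>s_0$ and $N=N(s)>0$. Choose a unit vector $\xi$ with $G_sYG_s\xi=\pm N\xi$.

We first show that $\xi$ has low energy. For $0<\zeta\le1$ we have $\|G_{\zeta s}^{-1}G_s\|\le1$, so maximality gives

$$
\|G_{\zeta s}G_s^{-1}\xi\|=\|G_{\zeta s}YG_s\xi\|/N\le N(\zeta s)/N\le\zeta^{-a}.
$$

Insert this in the identity

$$
1+x=(2n-1)\int_0^1\zeta^{2n-2}\Big(\frac{1+x}{1+\zeta x}\Big)^{2n}d\zeta
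$$

with $x=sH$. The result is

$$
s\langle\xi,H\xi\rangle\le\mathcal E. \tag{10}
$$

Put $Z=W-1$. By (8), for every $\lambda>0$,

$$
\pm Z\le\Lambda=\delta_0+\tfrac12\sqrt{bs/g_2}\,(\lambda+H/\lambda).
$$

Hence $|\langle\phi,Z\psi\rangle|\le\|\Lambda^{1/2}\phi\|\,\|\Lambda^{1/2}\psi\|$. Since $\Lambda$ commutes with $H$, optimizing $\lambda$ and using (10) shows that the functions $z_k(t)=\langle\xi,Z(t)(1+sH)^{-k}\xi\rangle$ satisfy

$$
|z_k(t)|\le\delta_0+\sqrt{b\mathcal E/g_2}=\delta_0+\tfrac23r. \tag{11}
$$

Now consider $h(t)=\langle G_s^{-1}\xi,W(t)G_s\xi\rangle$. The eigenvalue equation gives $\langle\xi,G_s\{W(t),Y\}G_s\xi\rangle=\pm2N\,\mathrm{Re}\,h(t)$. Therefore

$$
|\mathrm{Re}\,h(t)|\le\frac{y}{2N}\Big(\frac{s_0}{s}\Big)^a\qquad(|t|\le bs). \tag{12}
$$

On the other hand, $(1+sE_i)/(1+sE_j)=1+s(E_i-E_j)/(1+sE_j)$. Expanding the $n$th power in the energy basis gives, in the sense of distributions,

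$$
h(t)=1+\sum_{k=0}^n\binom nk(-is\,\partial_t)^kz_k(t). \tag{13}
$$

Let $\chi$ be the convolution of the uniform probability densities on $[-T_k,T_k]$, with $T_k=3s(n+1-k)/k$ and $k=1,\dots,n$. Its support is $[-bs,bs]$. Putting one derivative on each of the first $k$ factors shows that $\chi^{(k)}$ is a measure of total variation at most

$$
(T_1\cdots T_k)^{-1}=(3s)^{-k}\binom nk^{-1}.
$$

Integrating (13) by parts and using (11), we get

$$
\Big|\int\chi h\,dt-1\Big|\le\Big(\delta_0+\tfrac23r\Big)\sum_{k=0}^n3^{-k}\le\frac{1+r}{2}.
$$

Thus $\mathrm{Re}\int\chi h\,dt\ge(1-r)/2$. Comparison with (12) proves the Lemma.

Result (I) follows quickly. For $\Delta=0$, choose the bias so that both sectors have ground-state energy zero. Take $Y=\sigma_x$, $T=bs$ and $W=\sigma A_T$. Applying (6) in each sector and adding with the Schwarz inequality gives (8). Also $\{W(t),Y\}=\sigma[A_T(t),\sigma_x]$, so (7) gives (9) with $s_0=1$, $s_1=cL/b$ and a constant $y$. Finally,

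$$
\|\Pi^+_E\Pi^-_E\|=\|\Pi_E\sigma_x\Pi_E\|\le4^nN(s)\quad\text{for }s=\min(1/E,s_1),
$$

which is (4).

We turn to (II). When $\Delta\neq0$ the position is no longer conserved, and an overlap bound controls only the first order in $\Delta$. We therefore construct a dressed position $S$ that is conserved for longer and longer times. Each step averages $S$ in time and then pushes its eigenvalues back toward $\pm1$ [13].

Use the Lemma with an exponent $1<a<\alpha_*$, and fix positive numbers $\gamma,\theta,\eta$ with

$$
\gamma<a-1,\qquad \theta=\frac{\gamma}{a+2},\qquad \eta\le\theta,\qquad a\eta(1+\theta)<\theta(a-1-\gamma). \tag{14}
$$

Write $\dot S=i[H,S]$. Call a Hermitian $S$ with $\|S\|\le1$ *good at scale $\tau$ with error $d$* if, with $E=\tau^{\eta-1}$,

$$
\|\partial_t^mS(t)\|\le C_m\tau^{-m}\quad\text{for all }m, \tag{15a}
$$

$$
\|[A_T(t),S]\|,\ \|[A_T(t),\dot S]\|\le\tau e^{-\sqrt T}\quad\text{for }|t|\le T-2\tau, \tag{15b}
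$$

$$
\|\dot S\,\Pi_E\|\le\tau^{-1-\gamma},\qquad\|(S^2-1)\Pi_E\|\le\tau^{-2\gamma}, \tag{15c}
$$

$$
\|(S-\sigma)\Pi_E\|\le d. \tag{15d}
$$

Averages at scale $\tau$ use one fixed smooth probability density supported in $[-1,1]$, dilated to $[-\tau,\tau]$. Let $\tau'=\tau^{1+\theta}$, let $\bar S$ be the average of $S(t)$ at scale $\tau'$, and put

$$
S'=\tfrac12(3\bar S-\bar S^3).
$$

We claim that there is a $\tau_*$ with the following property. If $S$ is good at a scale $\tau\ge\tau_*$ with error $d\le\delta_0/2$, and $\tau'\le cL/(b+2)$, then $S'$ is good at scale $\tau'$ with error $d+C\tau^{\theta-\gamma}$. Below, $\lesssim$ hides constants independent of $\tau$, $L$, $\epsilon$, $\Delta$ and $H_d$.

The cubic maps $[-1,1]$ to itself, so $\|S'\|\le1$. Time derivatives of $\bar S$ fall on the averaging density. This gives (15a) for $S'$, with constants $C_m$ depending only on that density. Commutators with $A_T(t)$ grow by at most a constant factor, and $\tau'+2\tau\le2\tau'$, so (15b) is also inherited.

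For the other two conditions, note that $E\tau=\tau^\eta$ is large. By (15a), a product of a few factors $S(t)$ and $\dot S(t)$ changes the energy by a fixed fraction of $E$ only with an amplitude smaller than any power of $1/\tau$ [14]. We call such terms negligible.

We apply the Lemma on the range of $P=\Pi_{E/4}$, with

$$
Y=P\dot SP,\qquad W=PUP,\qquad U=\tfrac12\{S,A_T\},\qquad T=bs+2\tau .
$$

Take $s_1=\tau'$. Take $s_0$ to be a fixed multiple of $\tau$, large enough that $T/g_1\le bs/g_2$ for $s\ge s_0$.

To check (8), let $\psi=P\psi$ be a unit vector. Write $X=A_T-\sigma$ and $\psi_\pm=\frac12(1\pm S)\psi$. Then

$$
\langle W\rangle-1=\mathrm{Re}\langle(S-\sigma)\psi,\sigma\psi\rangle+\langle\psi_+,X\psi_+\rangle-\langle\psi_-,X\psi_-\rangle .
$$

We have $\sum_\pm\|\psi_\pm\|^2\le1$, and (15c) gives

$$
\sum_\pm\langle\psi_\pm,H\psi_\pm\rangle
=\langle H\rangle+\tfrac12\langle(S^2-1)\psi,H\psi\rangle+\tfrac12\langle S\psi,[H,S]\psi\rangle
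\le\langle H\rangle+\tau^{-1-\gamma}.
$$

By (6) and the Schwarz inequality,

$$
|\langle W\rangle-1|\le d+C\tau^{(\theta-\gamma)/2}+\sqrt{bs\langle H\rangle/g_2}.
$$

This is (8) for large $\tau$.

To check (9), use the algebraic identity

$$
2\{U(t),\dot S\}=\big\{A_T(t),\{S(t),\dot S\}\big\}+\big[S(t),[A_T(t),\dot S]\big]. \tag{16}
$$

The last term is negligible by (15b). Since $\{S,\dot S\}=i[H,S^2-1]$, we have $\|\{S,\dot S\}P\|\lesssim E\tau^{-2\gamma}$. For $|t|\lesssim\tau'$, Eq. (15c) also gives

$$
\|(S(t)-S)\Pi_E\|\lesssim\tau^{\theta-\gamma}. \tag{17}
$$

Together these give $\|\{S(t),\dot S\}P\|\lesssim\tau^{-1-2\gamma+\theta}$. Between states of energy at most $2E$, Eq. (6) bounds $A_T$ by $C(sE)^{1/2}\lesssim\tau^\theta$. Hence

$$
\|P\{U(t),\dot S\}P\|\lesssim\tau^{-1-2\gamma+2\theta}=\tau^{-1-\gamma}\tau^{-a\theta}\le\tau^{-1-\gamma}(\tau/s)^a .
$$

The operator $P\{U(t),\dot S\}P$ differs from $\{W(t),Y\}$ by $PU(t)(1-P)\dot SP$ and its adjoint. In this correction, initial energies below $E/8$ contribute negligibly. For the remaining initial energies, $G_s\lesssim(sE)^{-n}$, while $\|PU(t)\Pi_E\|\lesssim(sE)^{1/2}$. Between two factors $G_s$, the correction is therefore at most

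$$
C\tau^{-1-\gamma}(sE)^{1/2-n}\lesssim\tau^{-1-\gamma}(\tau/s)^a,
$$

because $a<n-\frac12$ and $E\tau\ge1$. So (9) holds with $y=C\tau^{-1-\gamma}$.

Put $E'=\tau'^{\,\eta-1}$. The Lemma at $s=1/E'$ and the last condition in (14) give

$$
\|\Pi_{4E'}\dot S\,\Pi_{4E'}\|\lesssim\tau^{-1-\gamma-a\theta+a\eta(1+\theta)}=o(\tau'^{\,-1-\gamma}). \tag{18}
$$

This is where $a>1$ is needed: the tunneling matrix element falls faster than the energy scale.

The operators $\bar S$ and $\dot{\bar S}$ are smooth on the scale $\tau'$, so they change the energy by a fixed fraction of $E'$ only negligibly. The operator $\dot S'$ is a sum of products of $\dot{\bar S}$ with at most two factors $\bar S$, and $\dot{\bar S}$ is the average of $\dot S(t)$. Thus (18) gives $\|\dot S'\Pi_{E'}\|=o(\tau'^{\,-1-\gamma})$, the first half of (15c).

For the second half, write

$$
\bar S^2-1=\overline{S(t)^2-1}-\tfrac12\,\overline{\overline{(S(t)-S(t'))^2}},
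$$

where the double bar averages over both times. By (15c) and (17), $\|(\bar S^2-1)P\|\lesssim\tau^{2\theta-2\gamma}$. Since $S'^2-1=\frac14(\bar S^2-4)(\bar S^2-1)^2$, it follows that

$$
\|(S'^2-1)\Pi_{E'}\|\lesssim\tau^{4\theta-4\gamma}=o(\tau'^{\,-2\gamma}),
$$

where we used $\theta(2+\gamma)<\gamma$. Lastly, $S'-S=(\bar S-S)+\frac12\bar S(1-\bar S^2)$ gives $\|(S'-S)\Pi_{E'}\|\lesssim\tau^{\theta-\gamma}$. This proves the claim.

To start the iteration, note that $\|\dot\sigma\|=\Delta$. If $\Delta\le\frac12\tau^{-1-\gamma}$, the average $\bar\sigma$ at scale $\tau$ is good with error $\tau^{-\gamma}$. Indeed, (7) gives (15b), and

$$
\|\dot{\bar\sigma}\|\le\Delta,\qquad\|\bar\sigma^2-1\|\le2\tau^2\Delta^2,\qquad\|\bar\sigma-\sigma\|\le\tau\Delta .
$$

The errors from all steps add up to at most $C\tau_*^{\theta-\gamma}$. Enlarge $\tau_*$ until this is below $\frac12\min(\delta,\delta_0)$, and set $\Delta_*=\frac12\tau_*^{-(1+\gamma)(1+\theta)}$.

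For large $L$, choose the first scale in $[\tau_*,\tau_*^{1+\theta}]$ so that the iteration ends exactly at $\tau=cL/(b+2)$. The final $S$ gives

$$
\|[\sigma(t)-\sigma]\Pi_E\|\le2\|(\sigma-S)\Pi_E\|+|t|\,\|\dot S\,\Pi_E\|\le\delta+C|t|L^{-1-\gamma},
$$

with $E=\tau^{\eta-1}\ge\omega_*/L$. Since $1+\gamma$ can be taken arbitrarily close to $\alpha_*$, this proves (5).

For the last assertion of (II), fix $g_1$ and $g_2$ large enough for the desired exponent, and restore the unit of time. The product $\Delta_*t_0$ depends on the solid only through these numbers. Given $\Delta$, we may therefore choose $t_0$ so small that $\Delta\le\Delta_*$. Next choose $v$ so large that (7) holds for all $T\ge t_0$; this choice is uniform for large $F$. Since $\kappa\le CT$, Eq. (6) then holds once $F$ is large enough. This completes the proof.

How close is (3) to the truth? Consider a harmonic horn: a chain with masses $m(j+1)^2$, springs $K(j+1)(j+2)$, and $q=u_0$. It satisfies (2) with $\omega_*=2\sqrt{K/m}$. The variables $(j+1)u_j$ obey the equations of a uniform chain with fixed ends. Its frequencies are $\omega_k=\omega_*\sin(k/2)$, with $k=\pi l/(L+1)$ and $l=1,\dots,L$. The ground-state overlap is given by

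$$
-\ln|\langle\Psi_+|\Psi_-\rangle|=\sum_k\frac{F^2\sin^2k}{2(L+1)m\omega_k^3}=\frac{F^2}{\pi K\omega_*}\ln L+O(1).
$$

Thus $\alpha=4eg/\pi$, and our exponent has the best possible dependence on $F$, $K$ and $\omega_*$, up to a constant and a logarithm at large $g$. The ohmic model is delocalized for $\alpha<1$ [4,5], so no general threshold can lie below $g=\pi/4e\approx0.29$. Our threshold $g=17$ exceeds this by less than a factor of eight in force.

For a cone of solid angle $\Omega$, atomic spacing $\ell$ and sound speed $c_s$, one has roughly $K\sim\Omega\rho c_s^2\ell$ and $\omega_*\sim c_s/\ell$. Then $g\sim F^2/\hbar\Omega\rho c_s^3$, the combination found in Ref. [2], enhanced for a sharp cone. For a film or wire clamped only far from the junction, $\kappa_j/j^2\to0$ and $K$ may be taken arbitrarily small. The overlap then falls faster than any power, and every nonzero force localizes the atom at small enough $\Delta$.

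The results have three observable consequences. First, suppose the atom is transferred suddenly, starting from a relaxed environment. By (4), the probability of leaving less than an energy $E$ in a large sample is at most $CE^{2a}$. Anharmonicity and disorder cannot restore a zero-phonon line.

Second, suppose the position is measured in the ground state $\Psi$, and again a time $t$ later. The probability that the two results differ is $\frac14\|[\sigma(t)-\sigma]\Psi\|^2$. By (5), as $L\to\infty$ this is at most $\delta^2/4$ for every $t$, however the bias is tuned.

Third, the mean position $\langle\sigma\rangle$ jumps. Take $\delta$ small, let $\nu$ be the energy distribution of $\sigma\Psi$, and put $t_L=\delta L^a/\omega_*$. Equation (5) gives $\int(1-\cos\omega t)\,d\nu\le2\delta^2$ for $0\le t\le t_L$. Averaging over $t$ shows that $\nu$ has weight at most $4\delta^2$ above $2/t_L$. Its weight at zero is $\langle\sigma\rangle^2$ [15], so

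$$
-\frac{d\langle\sigma\rangle}{d\epsilon}=\int_{\omega>0}\frac{d\nu}{\omega}\ge\frac{t_L}{2}\big(1-\langle\sigma\rangle^2-4\delta^2\big).
$$

The mean position therefore passes from $+\sqrt{1-5\delta^2}$ to $-\sqrt{1-5\delta^2}$ within a bias window of width at most $4\omega_*\delta^{-3}L^{-a}$. In an infinite solid this is a discontinuity. No symmetry between the two wells is needed.

In summary, the phonon overlap catastrophe and the localization of the tunneling atom follow from momentum conservation, bounded stiffness and a finite signal speed. They hold for strongly anharmonic and disordered solids, and no further environment coupled to the atom's position can undo them. Our constants are conservative, and for a nearly harmonic half-space the formula of Ref. [2] remains the better numerical estimate. Like that work, we have taken the net force to depend only on which well the atom occupies. The temperature dependence of the tunneling rate, and potentials of unbounded curvature, are not covered here.

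---

[1] D. M. Eigler, C. P. Lutz, and W. E. Rudge, Nature **352**, 600 (1991).

[2] A. A. Louis and J. P. Sethna, Phys. Rev. Lett. **74**, 1363 (1995).

[3] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[4] S. Chakravarty, Phys. Rev. Lett. **49**, 681 (1982); A. J. Bray and M. A. Moore, *ibid.* **49**, 1545 (1982); A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[5] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); H. Spohn, Commun. Math. Phys. **123**, 277 (1989); V. Betz, B. Hinrichs, M. N. Kraft, and S. Polzer, arXiv:2501.19362.

[6] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983); N. Makri, J. Phys. Chem. B **103**, 2823 (1999). For recent work, including numerics on a few damped anharmonic modes, see K. Damezin, B. W. Lovett, E. M. Gauger, and A. Burgess, arXiv:2608.27163.

[7] P. Machnikowski, arXiv:quant-ph/0504035.

[8] M. Gebert, H. Küttler, and P. Müller, arXiv:1302.6124; M. Gebert, H. Küttler, P. Müller, and P. Otte, arXiv:1407.2512.

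[9] D. Buchholz, Phys. Lett. B **174**, 331 (1986).

[10] D. Bohm, Phys. Rev. **75**, 502 (1949); H. Watanabe, arXiv:1904.02700.

[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). Bounds of this type for anharmonic potentials with integrable Fourier transforms are due to B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, arXiv:0712.3820. We derive the version we need in order to have an explicit speed.

[12] For finite $L$, $H$ has compact resolvent, and $u_x$ and $A_T$ are bounded relative to $H^{1/2}$. Identities containing them are read as identities of forms on the domain of $H^{1/2}$. The operators $S$ and $\dot S$ have bounded commutators with $H$ and so preserve this domain. All nonharmonic forces are bounded, so by Duhamel's formula $u_x(t)$ differs by a bounded operator from a linear combination of the initial coordinates and momenta. Thus $c_j(t)$ is locally bounded before we iterate.

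[13] Time averaging combined with a light cone is familiar from M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005). The cubic is the purification map of R. McWeeny, Rev. Mod. Phys. **32**, 335 (1960). The rapidly growing scales are the usual ones of a Kolmogorov–Arnold–Moser iteration.

[14] For $m\ge2$ and $E_2>E_1$,
$$\|(1-\Pi_{E_2})B\,\Pi_{E_1}\|\le C'_m(E_2-E_1)^{-m}\|\partial_t^mB\|.$$
To see this, multiply the matrix elements of $\partial_t^mB$ by a smooth function of the energy difference $\omega$ that equals $(i\omega)^{-m}$ for $\omega\ge E_2-E_1$ and vanishes for $\omega\le0$. This amounts to integrating $\partial_t^mB(t)$ against a kernel whose $L^1$ norm is, by scaling, $C'_m(E_2-E_1)^{-m}$. Summing over dyadic energy ranges shows that a negligible term stays negligible after multiplication by fixed powers of $H$ and $\tau$. Since (6) implies $\pm A_T\le2+TH/g_1$, matrix elements of $A_T$ involving such terms are negligible too.

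[15] Apart from isolated values of $\epsilon$, the lowest eigenvalue is analytic with constant multiplicity, and the compression of $\sigma$ to its eigenspace is a multiple of the identity. The ground-state energy is concave in $\epsilon$, so $\langle\sigma\rangle$ decreases monotonically from $+1$ to $-1$. Jumps at the isolated values only narrow the window.
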